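\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Hdist}{\mathsf{hdist}}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\lk}{lk}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calp}{\mathcal{P}}
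\newcommand{\calq}{\mathcal{Q}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\caln}{\mathcal{N}}

\title[Relative filling functions in all dimensions]{Relative filling functions under arbitrary quasi-isometries of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated group and $\calp$ a finite collection of subgroups. We determine how the relative Dehn functions of $(G,\calp)$ in every dimension, and its homological filling functions over every normed ring, change under a quasi-isometry of pairs. They are invariant once the collections are partially refined, and the effect of refining is an explicit term coming from the subgroups, one dimension lower. We assume neither finite values, nor malnormality, nor a bijection between cosets.

We also show that relative finite presentability is invariant under quasi-isometry of pairs, which answers a question of Hughes, Mart\'inez-Pedroza and S\'anchez Salda\~na, and we find exactly when the higher finiteness properties are preserved. The case without subgroups proves a conjecture of Bader, Kropholler and Vankov.
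\end{abstract}

\maketitle

\section{Introduction}

Throughout this article a \emph{pair} $(G,\calp)$ consists of a \textbf{finitely generated group} $G$ with a word metric and a \textbf{finite collection of subgroups} $\calp$, possibly empty and possibly with repetitions. We write $G/\calp$ for the disjoint union of the sets of left cosets $G/P$ with $P\in\calp$. The Hausdorff distance is $\Hdist$, and $\caln_\kappa$ denotes the closed $\kappa$-neighbourhood.

A \emph{quasi-isometry of pairs} $q\colon(G,\calp)\to(H,\calq)$ is a quasi-isometry $q\colon G\to H$ with the following property, for some constant $\kappa$. Every $A\in G/\calp$ has a \emph{partner} $A'\in H/\calq$ with $\Hdist(q(A),A')<\kappa$, and every $A'\in H/\calq$ is a partner of some $A$. Partners need not be unique.

Osin~\cite{Osi06} attached to a relatively finitely presented pair its relative Dehn function $\Delta_{G,\calp}$. This function may take the value $\infty$, and is called \emph{well-defined} when it does not. Hughes, Mart\'inez-Pedroza and S\'anchez Salda\~na~\cite{HMS23} proved that if $(G,\calp)$ and $(H,\calq)$ are quasi-isometric and $\Delta_{H,\calq}$ is well-defined, then $\Delta_{G,\calp^*}\asymp\Delta_{H,\calq}$. Here the \emph{refinement} $\calp^*$ consists of conjugacy representatives of the commensurators of the infinite members of $\calp$. Their proof draws fineness and almost malnormality from the hypothesis on $\Delta_{H,\calq}$, and it is confined to dimension one. They asked whether relative finite presentability is itself a quasi-isometry invariant of pairs~\cite[Question~1.2]{HMS23}.

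Li and S\'anchez Salda\~na~\cite{LS26} have since shown that the finiteness properties $\F_n$ and $\FP_n$ of pairs are invariant under \emph{strong} quasi-isometries, those for which partners can be chosen bijectively. They left the general case open. For groups without a collection of subgroups, invariance of the higher Dehn functions is due to Alonso, Wang and Pride~\cite{AWP99}. Bader, Kropholler and Vankov~\cite{BKV25} conjectured invariance of the homological filling functions over any normed ring. Weis~\cite{Wei26} proved this for $\Z$ and for discrete norms, through a criterion that requires the functions to take finite values.

Our main result describes the behaviour of the relative filling functions in all dimensions under an arbitrary quasi-isometry of pairs. The functions are defined in Sections~\ref{sec:modules} and~\ref{sec:relative}.

\begin{convention}[Filling functions]
Let $n\geq1$. A pair of type $\F_{n+1}$ has a relative Dehn function $\delta^n_{G,\calp}$, which measures the cost of filling $n$-spheres. Type $\F_2$ is relative finite presentability, and $\delta^1_{G,\calp}\asymp\Delta_{G,\calp}$. For a group $P$ of type $\FP_n$, the function $\FV^n_P$ measures the cost of filling integral $(n-1)$-cycles. All functions take values in $[0,\infty]$. We write $f\preceq g$ if there is $C$ with $f(\ell)\le Cg(C\ell)+C\ell$ for all $\ell\geq 0$, and $f\asymp g$ if $f\preceq g\preceq f$.
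\end{convention}

\begin{convention}[Homological versions]
The \emph{homological version} of a statement, over a normed ring $R$, is obtained by replacing
\[\F_{n+1},\quad \FP_n,\quad \delta^n_{G,\calp},\quad \textstyle\sum_{P\in\cals}\FV^n_P\]
with
\[\FP_{n+1}(R),\quad \FP_n(R),\quad \FV^{n+1}_{G,\calp;R},\quad \FV^n_{R[G/\cals]}.\]
\emph{Theorems~\ref{thmx:main}--\ref{thmx:finiteness} hold for every $n\geq 1$, both as stated and in their homological versions over every normed ring.}
\end{convention}

A coset $A\in G/\calp$ is \emph{redundant} if it lies in a finite neighbourhood of another element of $G/\calp$. This depends only on the member of $\calp$ to which $A$ belongs, and we write $\calp'$ for the collection of redundant members. For instance, $P$ is redundant if $P\neq\Comm_G(P)$, while the infinite members of an almost malnormal collection are never redundant.

The \emph{partial refinement} $\calp^\flat$ is formed as follows. Keep the members of $\calp$ that have infinite index in their commensurators. Replace the others by their commensurators, and among these retain one subgroup from each conjugacy class.

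\begin{thmx}\label{thmx:main}
Let $(G,\calp)\to(H,\calq)$ be a quasi-isometry of pairs.
\begin{enumerate}
\item The pair $(G,\calp^\flat)$ is of type $\F_{n+1}$ if and only if $(H,\calq^\flat)$ is. In that case
\[\delta^n_{G,\calp^\flat}\asymp\delta^n_{H,\calq^\flat}.\]
\item The pair $(G,\calp)$ is of type $\F_{n+1}$ if and only if $(H,\calq^\flat)$ is of type $\F_{n+1}$ and every $P\in\calp'$ is of type $\FP_n$. In that case
\[\delta^n_{G,\calp}\asymp\delta^n_{H,\calq^\flat}+\sum_{P\in\calp'}\FV^n_P.\]
\end{enumerate}
\end{thmx}

The theorem of~\cite{HMS23} is the case $n=1$ with finite values, see Remark~\ref{rem:recover}. Since $\FV^1_P$ takes the value $\infty$ when $P$ is infinite, the formula in (2) also explains why a refinement was needed there. For $n\geq2$ all terms of the formula are finite, and the last one can be any integral filling function $\FV^n_P$ of a group (Example~\ref{ex:free}). Thus the partial refinements cannot be dropped from (1). They leave the collections unchanged if every member has infinite index in its commensurator, or if the collections are reduced in the sense of~\cite{HMS23}.

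The proof rests on three results. The first concerns a single pair.

\begin{thmx}[Theorem~\ref{thm:lower}]\label{thmx:lower}
If $(G,\calp)$ is of type $\F_{n+1}$, then every $P\in\calp'$ is of type $\FP_n$, and $\sum_{P\in\calp'}\FV^n_P\preceq\delta^n_{G,\calp}$.
\end{thmx}

The second holds for \emph{weak quasi-retracts} (Definition~\ref{def:retract}), where cosets are only required to map into neighbourhoods of cosets. Quasi-isometric pairs are weak quasi-retracts of each other.

\begin{thmx}[See Theorem~\ref{thm:upper}]\label{thmx:upper}
Let $(G,\calp)$ be a weak quasi-retract of $(H,\calq)$. If $(H,\calq)$ is of type $\F_{n+1}$ and every $P\in\calp'$ is of type $\FP_n$, then $(G,\calp)$ is of type $\F_{n+1}$ and
\[\delta^n_{G,\calp}\preceq\delta^n_{H,\calq}+\sum_{P\in\calp'}\FV^n_P.\]
\end{thmx}

The third says that the redundancy which survives partial refinement is present in every quasi-isometric pair.

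\begin{thmx}[Theorem~\ref{thm:refine}]\label{thmx:refine}
If $(G,\calp)$ and $(H,\calq)$ are quasi-isometric, then so are $(G,\calp)$ and $(H,\calq^\flat)$. If moreover every $P\in\calp'$ is of type $\FP_n$, then so is every $Q\in(\calq^\flat)'$, and $\sum_{Q\in(\calq^\flat)'}\FV^n_Q\preceq\sum_{P\in\calp'}\FV^n_P$.
\end{thmx}

\begin{proof}[Proof of Theorem~\ref{thmx:main}]
We start with (2). By Theorem~\ref{thmx:refine}, each of $(G,\calp)$ and $(H,\calq^\flat)$ is a weak quasi-retract of the other. Theorem~\ref{thmx:upper} gives the ``if'' direction and the inequality $\preceq$.

Suppose that $(G,\calp)$ is of type $\F_{n+1}$. By Theorem~\ref{thmx:lower} the members of $\calp'$ are of type $\FP_n$, and by Theorem~\ref{thmx:refine} so are those of $(\calq^\flat)'$. Theorem~\ref{thmx:upper}, with the roles exchanged, shows that $(H,\calq^\flat)$ is of type $\F_{n+1}$ and that
\[\delta^n_{H,\calq^\flat}\preceq\delta^n_{G,\calp}+\sum_{Q\in(\calq^\flat)'}\FV^n_Q\preceq\delta^n_{G,\calp}+\sum_{P\in\calp'}\FV^n_P.\]
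The last sum is $\preceq\delta^n_{G,\calp}$ by Theorem~\ref{thmx:lower}, and (2) follows.

For (1), note that $(G,\calp^\flat)$ is quasi-isometric to $(H,\calq)$ by Theorem~\ref{thmx:refine}. By (2), if $(G,\calp^\flat)$ is of type $\F_{n+1}$ then so is $(H,\calq^\flat)$, and $\delta^n_{H,\calq^\flat}\preceq\delta^n_{G,\calp^\flat}$. The converse follows by symmetry. The homological version has the same proof.
\end{proof}

These results settle the problem left open in~\cite{LS26}.

\begin{thmx}[Theorem~\ref{thm:finiteness}]\label{thmx:finiteness}
Let $(H,\calq)$ be of type $\F_{n+1}$. Every pair quasi-isometric to $(H,\calq)$ is of type $\F_{n+1}$ if and only if the group $H$ is of type $\FP_n$.
\end{thmx}

For $m\geq3$ neither $\F_m$ nor $\FP_m$ is an invariant of pairs (Example~\ref{ex:free}). For $n=1$, however, the condition on $H$ is automatic, and the answer to \cite[Question~1.2]{HMS23} is positive. In this dimension there is also an invariant that needs no refinement and remains informative when $\Delta_{G,\calp}$ is not well-defined. Let $\Delta^0_{G,\calp}(\ell)$ be the largest relative area of a word of length at most $\ell$ \emph{in a finite generating set of $G$} that represents the identity. It is always finite.

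\begin{corx}\label{corx:presentation}
Let $(G,\calp)\to(H,\calq)$ be a quasi-isometry of pairs. If $(H,\calq)$ is relatively finitely presented, then so is $(G,\calp)$, and $\Delta^0_{G,\calp}\asymp\Delta^0_{H,\calq}$.
\end{corx}

We also obtain the conjecture of Bader, Kropholler and Vankov, in the form stated in~\cite{Wei26}.

\begin{corx}\label{corx:BKV}
Let $R$ be any normed ring and let $G$ and $H$ be quasi-isometric finitely generated groups of type $\FP_n(R)$. Then $\FV^n_{G;R}\asymp\FV^n_{H;R}$.
\end{corx}

The general strategy, comparing filtered complexes by means of Brown's criterion~\cite{Bro87}, is Alonso's~\cite{Alo94}. The complex we use is an ordered version of the unicone Rips complex of~\cite{LS26}. The main new ingredient is a suspension operator, which accounts exactly for the failure of partners to be unique. We also factor every comparison map into equivariant and simplicial maps, and this gives uniform bounds without any finiteness of the filling functions.

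\section{Filling functions of modules}\label{sec:modules}

This section contains the homological algebra that we need. For the algebraic approach to filling functions see~\cite{HM16,BKV25}. In all estimates, $C$ is a constant that is independent of the chain or loop considered and may change from line to line.

A \emph{normed ring} is a unital ring $R$ with a subadditive and submultiplicative function $|\cdot|\colon R\to[0,\infty)$ that vanishes exactly at $0$. After passing to the equivalent norm $|a|+|-a|$, we assume that $|-a|=|a|$. A free $RG$-module with a chosen basis is free over $R$ on the translates of that basis, and so carries an $\ell^1$-norm $\|\cdot\|$. An $RG$-linear map $\phi$ between such modules, with finitely generated domain, satisfies $\|\phi x\|\le C\|x\|$.

All resolutions are free, with chosen bases. For a resolution $L$ of $M$ we put $L_{-1}=Z_{-1}(L)=M$, and $Z_k(L)=\ker(L_k\to L_{k-1})$ for $k\geq0$. For a cycle $z$ let
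\[\Fill_L(z)=\inf\{\|c\| : c\in L_{k+1},\ \partial c=z\}.\]
We use the same notation for subcomplexes, with $\inf\emptyset=\infty$.

\begin{definition}[Filling function of a module]
Let $n\geq1$, let $M$ be an $RG$-module of type $\FP_n$, and let $L$ be a resolution of $M$ that is finitely generated in degrees $0,\dots,n$. Put
\[\FV^n_M(\ell)=\sup\{\Fill_L(z) : z\in Z_{n-1}(L),\ \|z\|\le\ell\}.\]
For a group $P$ of type $\FP_n(R)$, we write $\FV^n_{P;R}$ for the function of the trivial $RP$-module $R$, and $\FV^n_P$ when $R=\Z$.
\end{definition}

\begin{definition}[Filtered resolution]
A resolution $D$ of $M$ is \emph{filtered} if it is an increasing union of subcomplexes $D(s)$, $s\geq 1$, such that $D_{-1}(s)=M$ and each $D_k(s)$ with $k\geq0$ is spanned by finitely many elements of the $RG$-basis of $D_k$.
\end{definition}

Let $L$ and $D$ be resolutions of $M$, and let $\alpha\colon L\to D$ and $\beta\colon D\to L$ be any chain maps over the identity of $M$. There are $RG$-linear homotopies $\eta$ and $\eta'$, zero on $M$, with $1-\alpha\beta=\partial\eta+\eta\partial$ and $1-\beta\alpha=\partial\eta'+\eta'\partial$. Hence, for $z\in Z_k(D)$ and $x\in Z_k(L)$,
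\begin{align}
\beta z=\partial y\quad&\Longrightarrow\quad z=\partial(\alpha y+\eta z),\label{eq:D}\\
\alpha x=\partial c\quad&\Longrightarrow\quad x=\partial(\beta c+\eta'x).\label{eq:L}
\end{align}
If both resolutions are finitely generated in degrees $0,\dots,n$, these identities show that they give equivalent functions $\FV^n_M$.

The next lemma is a form of Brown's criterion, compare~\cite{Bro87} and \cite[Section~3]{LS26}.

\begin{lemma}\label{lem:brown}
Let $D$ be a filtered resolution of $M$. Then $M$ is of type $\FP_n$ if and only if for every $k$ with $-1\le k<n$ and every $s$ there is $t$ such that $Z_k(D(s))\subseteq\partial D_{k+1}(t)$.
\end{lemma}
\begin{proof}
If $L_{k+1}$ is finitely generated, then $\alpha L_{k+1}+\eta D_k(s)$ lies in some $D_{k+1}(t)$, and \eqref{eq:D} applies. Conversely, assume the condition, and suppose inductively that $L$ is finitely generated in degrees $0,\dots,k$, where $-1\le k<n$. Then $\alpha L_k\subseteq D_k(s)$ for some $s$. By \eqref{eq:L}, there is $t$ such that $Z_k(L)$ is the image under $\partial$ of the finitely generated module $\beta D_{k+1}(t)+\eta'L_k$. So $L_{k+1}$ can be chosen finitely generated.
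\end{proof}

\begin{lemma}\label{lem:compare}
Let $D$ be a filtered resolution of $M$, let $L$ be a resolution of $M$ that is finitely generated in degrees $0,\dots,n$, and let $\alpha,\beta$ be as above.
\begin{enumerate}
\item For every $s$ there are $t$ and $C$ such that all $z\in Z_{n-1}(D(s))$ satisfy
\[\|\beta z\|\le C\|z\|,\qquad \Fill_{D(t)}(z)\le C\Fill_L(\beta z)+C\|z\|.\]
\item There is $s$ with $\alpha L_{n-1}\subseteq D_{n-1}(s)$. For every $t\geq s$ there is $C$ such that all $x\in Z_{n-1}(L)$ satisfy
\[\|\alpha x\|\le C\|x\|,\qquad \Fill_L(x)\le C\Fill_{D(t)}(\alpha x)+C\|x\|.\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose $t$ with $\alpha L_n+\eta D_{n-1}(s)\subseteq D_n(t)$ and use \eqref{eq:D}. For (2), use \eqref{eq:L}. In both cases each map is applied on a fixed finitely generated free module, where it is bounded.
\end{proof}

Let $\cals$ be a finite collection of subgroups of $G$. Induction from a subgroup is exact, and it preserves and reflects finite generation. Hence $R[G/\cals]$ is of type $\FP_n$ if and only if every $P\in\cals$ is of type $\FP_n(R)$. The argument for the first item below is that of Fleming and Mart\'inez-Pedroza~\cite{FM18}.

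\begin{lemma}\label{lem:integral}
Let $R=\Z$.
\begin{enumerate}
\item If $n\geq2$ and $M$ is of type $\FP_n$, then $\FV^n_M$ takes only finite values.
\item If $P$ is finite, then $\FV^n_P$ is at most linear. If $P$ is infinite and finitely generated, then $\FV^1_P$ takes the value $\infty$.
\item If every $P\in\cals$ is of type $\FP_n$, then $\FV^n_{\Z[G/\cals]}\asymp\sum_{P\in\cals}\FV^n_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be a resolution that is finitely generated in degrees $0,\dots,n$, and let $1\le k\le n$. Call two elements of the $\Z$-basis of $L_k$ adjacent if the supports of their boundaries meet. The group acts on the bases freely and with finitely many orbits, so each basis element of $L_{k-1}$ occurs in finitely many of these boundaries. In particular the adjacency graph is locally finite. Every chain is the sum of its connected components, whose boundaries have disjoint supports.

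(1) Take $k=n-1$. A cycle of norm at most $\ell$ has at most $\ell$ components, each a cycle, and there are finitely many orbits of connected cycles of norm at most $\ell$.

(2) If $P$ is finite, then $L_n\to Z_{n-1}(L)$ is a surjection of free abelian groups of finite rank, so it has an additive section. If $P$ is infinite, use a resolution that begins with the chains of a Cayley graph. Then $\Fill(g-1)$ is the word length of $g\in P$, which is unbounded.

(3) Induce resolutions from the members of $\cals$. As a normed complex of abelian groups, the result is a direct sum of copies of these resolutions, one for each coset. By (2) it is therefore enough to show that $\FV^n_P$ is superadditive when $P$ is infinite.

Let $z_1,z_2$ be $(n-1)$-cycles of a resolution over $\Z P$, and put $m=\Fill(z_1)+\Fill(z_2)$. Call a basis element of degree $n$ \emph{initial} if the support of its boundary meets that of $z_1$. Let $U$ be the union of the support of $z_1$ and the supports of the boundaries of all basis elements within distance $m$ of an initial one. As $U$ is finite, there is $g\in P$ such that the support of $gz_2$ misses $U$. Suppose that $\partial c=z_1+gz_2$ and $\|c\|\le m$, and let $c_1$ be the sum of the components of $c$ that contain an initial element. Then $\partial c_1$ is supported in $U$, while $\partial(c-c_1)$ vanishes on the supports of $z_1$ and of $\partial c_1$. Hence $\partial c_1=z_1$ and $\partial(c-c_1)=gz_2$, so $\|c\|\geq m$. Thus $\Fill(z_1+gz_2)\geq m$.
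\end{proof}

\section{Relative filling functions of groups}\label{sec:relative}

We now define the invariants of a pair $(G,\calp)$ and the complexes used to compare them.

\begin{definition}[The complexes $E$ and $B$]
Let $E$ be the $\Delta$-complex with a $k$-simplex $[g_0,\dots,g_k]$ for every tuple in $G^{k+1}$. Let $B=B(G,\calp)$ be obtained by attaching one cone over $E$ for each $A\in G/\calp$. Its additional $k$-simplices are the $[A,g_1,\dots,g_k]$ with $k\geq 0$. Let $B_s$ be the subcomplex of simplices whose vertices in $G$ are pairwise at distance at most $s$ and, if there is a cone vertex $A$, lie in $\caln_s(A)$.
\end{definition}

Both $E$ and $B$ are contractible, and $G$ acts freely on the simplices of positive dimension. A ball in $G$ is finite and meets finitely many elements of $G/\calp$, so $B_s$ has finitely many orbits of simplices in each dimension. It follows that the chains of $B$ in degrees $\geq1$, shifted down by one, form a filtered resolution of
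\[M_{G,\calp}=\ker\bigl(R[G\sqcup G/\calp]\to R\bigr).\]

\begin{definition}[Homological filling functions]
Let $n\geq 1$. The pair $(G,\calp)$ is \emph{of type $\FP_{n+1}(R)$} if $M_{G,\calp}$ is of type $\FP_n$. In that case $\FV^{n+1}_{G,\calp;R}$ is the function $\FV^n_{M_{G,\calp}}$.
\end{definition}

If $\calp$ is empty, these are the usual notions for the group $G$. Otherwise $M_{G,\calp}\cong RG\oplus\ker(R[G/\calp]\to R)$, so the finiteness property is the one in~\cite{LS26}.

\begin{definition}[Links]
Augment the chain complex of $E$ by $C_{-1}(E)=R$. For $w\in C_{k-1}(E)$ let $A*w\in C_k(B)$ be its cone with apex $A$, so that
\[\partial(A*w)=w-A*\partial w.\]
For a subcollection $\cals$ of $\calp$, let $\Lambda^\cals_k=\bigoplus_{A\in G/\cals}C_k(E)$, with the diagonal $G$-action. Let $\Lambda^\cals(s)$ consist of the families $(w_A)$ for which every $A*w_A$ is a chain of $B_s$. This is a filtered resolution of $R[G/\cals]$.

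Every $z\in C_k(B)$ is uniquely $z_0+\sum_AA*w_A$ with $z_0\in C_k(E)$ and $w_A\in C_{k-1}(E)$. For $T\subseteq G/\cals$, put $\lk_Tz=(w_A)_{A\in T}\in\Lambda^\cals_{k-1}$.
\end{definition}

The map $\lk_T$ does not increase norms, sends chains of $B_s$ into $\Lambda^\cals(s)$, and satisfies $\lk_T\partial=-\partial\lk_T$.

Let $S$ be the finite generating set that defines the metric of $G$. The edges $[g,gx]$ with $x\in S$ form the Cayley graph $\Gamma$. Together with the edges $[gP,g]$ they form the \emph{coned-off Cayley graph} $\hat\Gamma\subseteq B_1$, which is connected and contains all the vertices of $B$.

\begin{definition}[Models]
A \emph{model} for $(G,\calp)$ is a contractible $G$-CW-complex with $1$-skeleton $\hat\Gamma$, in which $G$ freely permutes the cells of positive dimension. The pair is \emph{of type $\F_{n+1}$} if it has a model with cocompact $(n+1)$-skeleton.
\end{definition}

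The graph $\hat\Gamma$ is the quotient of the Bass--Serre tree of the free product of $F(S)$ and the members of $\calp$ by the kernel $N$ of the natural map to $G$. Thus $\pi_1(\hat\Gamma)\cong N$, see \cite[Proposition~4.9]{HMS23}. Finite relative presentations correspond to finite sets of loops whose translates kill $\pi_1(\hat\Gamma)$, so type $\F_2$ is relative finite presentability.

In general, \emph{a pair is of type $\F_{n+1}$ if and only if it is relatively finitely presented and of type $\FP_{n+1}(\Z)$}, as in~\cite{LS26}. Indeed, the chains of a model resolve $M_{G,\calp}$, which gives one direction. For the other, let $2\le k\le n$ and suppose that a cocompact $(k-1)$-connected $k$-skeleton has been built. Its $k$-th homotopy group is its module of $k$-cycles. This is finitely generated by Schanuel's lemma~\cite[VIII.4.3]{Bro82}, so finitely many orbits of $(k+1)$-cells kill it.

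The following definition is that of~\cite{AWP99}, applied to a model. For an equivalent description by admissible maps see~\cite{BBFS09}.

\begin{definition}[Relative Dehn functions]
Let $Z$ be a connected CW-complex. The \emph{area} $\Area_Z(\gamma)$ of an edge loop is the least number of conjugates of boundaries of $2$-cells, or their inverses, whose product is $\gamma$ in $\pi_1(Z^{(1)})$. For $k\geq2$, the \emph{volume} of an element of $\pi_k(Z^{(k)},Z^{(k-1)})$ is its word length with respect to the characteristic maps of the $k$-cells, joined to the base point by arbitrary paths in $Z^{(1)}$. The volume of a sphere in $Z^{(k)}$ is that of its image in this group.

Let $X$ be a model with cocompact $(n+1)$-skeleton. For $n=1$, let $\delta^1_X(\ell)$ be the supremum of the areas of edge loops of length at most $\ell$, and let $\Delta^0_X(\ell)$ be the same supremum over loops in $\Gamma$. For $n\geq2$, let $\delta^n_X(\ell)$ be the supremum, over $\xi\in\pi_n(X^{(n)})$ of volume at most $\ell$, of the least volume of an element of $\pi_{n+1}(X^{(n+1)},X^{(n)})$ with boundary $\xi$.
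\end{definition}

We write $\delta^n_{G,\calp}$ and $\Delta^0_{G,\calp}$ for these functions. Our estimates are proved for arbitrary models, and independence of the choices is one of their consequences (Remark~\ref{rem:independent}). Under $\pi_1(\hat\Gamma)\cong N$, area is Osin's relative area, and lengths of loops and of relative words agree up to a factor of two. Hence $\delta^1_{G,\calp}\asymp\Delta_{G,\calp}$, as in \cite[Proposition~4.13]{HMS23}.

For $n\geq2$, the Hurewicz theorem identifies $\pi_n(X^{(n)})$ with $Z_n(X;\Z)$ and $\pi_{n+1}(X^{(n+1)},X^{(n)})$ with $C_{n+1}(X;\Z)$. Write $\Vol(x)$ for the volume of the sphere that corresponds to a cycle $x$. Then $\Vol$ is subadditive, and
\begin{equation}\label{eq:hurewicz}
\delta^n_X(\ell)=\sup\{\Fill_X(x) : x\in Z_n(X;\Z),\ \Vol(x)\le\ell\},\qquad \|x\|\le\Vol(x).
\end{equation}
In particular $\delta^n_X$ takes only finite values, by Lemma~\ref{lem:integral}(1). If $n\geq3$, then also $\pi_n(X^{(n)},X^{(n-1)})=C_n(X;\Z)$, so $\Vol(x)=\|x\|$ and $\delta^n_{G,\calp}\asymp\FV^{n+1}_{G,\calp;\Z}$. The cases $n=1$ and $n=2$ need separate arguments, since there the two functions can differ already for groups~\cite{ABDY13,You11}.

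\begin{remark}\label{rem:maps}
Let $X$ be a model with cocompact $2$-skeleton. Both $X$ and $B$ are contractible and are obtained from $\hat\Gamma$ by attaching free orbits of cells. So there are equivariant cellular maps $a\colon X\to B$ and $b\colon B\to X$ that are the identity on $\hat\Gamma$. We choose $b$ to send edges to edge paths, and edges of $E$ into $\Gamma$. The induced chain maps can serve as $\alpha$ and $\beta$ in Lemma~\ref{lem:compare}.

A cellular map induces a homomorphism of relative homotopy groups that is compatible with change of base point. It therefore multiplies the volumes of $2$-spheres by at most the supremum of the volumes of the images of the $2$-cells. This supremum is finite for $a$, and for the restriction of $b$ to each $B_s$, because there are finitely many orbits of $2$-cells.
\end{remark}

\section{Redundant subgroups and suspension}

In this section we prove Theorem~\ref{thmx:lower}. A cycle near a redundant coset can be coned off in two ways, and the difference is a cycle of one dimension higher. We show that a filling of the latter contains a filling of the former.

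\begin{definition}[Suspension]
Let $\cals$ be a subcollection of $\calp$, and let $\mu\colon G/\cals\to G/\calp$ be a function such that $A\subseteq\caln_\kappa(\mu A)$ for all $A$, with $\kappa$ fixed. Define
\[\Sigma_\mu\colon\Lambda^\cals_k\to C_{k+1}(B),\qquad (w_A)\mapsto\sum_A\bigl(A*w_A-\mu A*w_A\bigr).\]
\end{definition}

Then $\partial\Sigma_\mu=-\Sigma_\mu\partial$ and $\|\Sigma_\mu w\|\le2\|w\|$, and $\Sigma_\mu$ sends $\Lambda^\cals(s)$ to chains of $B_{s+\kappa}$.

For each $P\in\calp'$ choose $A_P\in G/\calp$, different from $P$, with $P\subseteq\caln_\kappa(A_P)$. For each coset $A$ of $P$ choose $g\in A$ and put $\mu A=gA_P$. We use this function $\mu$, which has no fixed points, for the rest of the section, and we write $\Lambda=\Lambda^{\calp'}$.

\begin{lemma}\label{lem:colour}
Let $k\geq0$. Every $w\in Z_k(\Lambda(s))$ is a sum $w_1+w_2+w_3$ of cycles of $\Lambda(s)$, with $\|w_i\|\le\|w\|$, such that for all $t\geq s+\kappa$
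\[\Fill_{\Lambda(t)}(w)\le\sum_{i=1}^3\Fill_{B_t}(\Sigma_\mu w_i).\]
\end{lemma}
\begin{proof}
Let $T$ be the finite set of cosets $A$ with $w_A\ne0$. Join $A$ to $\mu A$ whenever both lie in $T$. This graph has no loops. Each nonempty subgraph has at most as many edges as vertices, and so has a vertex of degree at most two. By induction the graph is $3$-colourable. Thus $T=T_1\sqcup T_2\sqcup T_3$ with $\mu(T_i)\cap T_i=\emptyset$.

Let $w_i$ be the part of $w$ indexed by $T_i$. It is a cycle, and $\lk_{T_i}\Sigma_\mu w_i=w_i$. If $\Sigma_\mu w_i=\partial c$ with $c$ a chain of $B_t$, then $w_i=-\partial\lk_{T_i}c$. The chain $\lk_{T_i}c$ lies in $\Lambda(t)$ and has norm at most $\|c\|$.
\end{proof}

\begin{thm}[Theorem~\ref{thmx:lower}]\label{thm:lower}
If $(G,\calp)$ is of type $\FP_{n+1}(R)$, then every $P\in\calp'$ is of type $\FP_n(R)$, and $\FV^n_{R[G/\calp']}\preceq\FV^{n+1}_{G,\calp;R}$. If $(G,\calp)$ is of type $\F_{n+1}$, then $\sum_{P\in\calp'}\FV^n_P\preceq\delta^n_{G,\calp}$.
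\end{thm}
\begin{proof}
Let $0\le k<n$. By Lemma~\ref{lem:brown}, for each $s$ there is $t$ such that all $(k+1)$-cycles of $B_{s+\kappa}$ bound in $B_t$. By Lemma~\ref{lem:colour}, all $k$-cycles of $\Lambda(s)$ bound in $\Lambda(t)$. Also $\Lambda_0(1)$ maps onto $R[G/\calp']$. So Lemma~\ref{lem:brown} shows that $R[G/\calp']$ is of type $\FP_n$.

Let $L'$ and $L$ be resolutions of $R[G/\calp']$ and $M_{G,\calp}$ that are finitely generated in degrees $0,\dots,n$. Given $x\in Z_{n-1}(L')$, decompose $w=\alpha x$ as in Lemma~\ref{lem:colour}. Lemma~\ref{lem:compare}(2) for $\Lambda$ and Lemma~\ref{lem:compare}(1) for $B$ give
\begin{equation}\label{eq:lower}
\Fill_{L'}(x)\le C\sum_{i=1}^3\Fill_L(\beta\Sigma_\mu w_i)+C\|x\|,\qquad\|\beta\Sigma_\mu w_i\|\le C\|x\|.
\end{equation}
This proves the homological inequality. By Lemma~\ref{lem:integral}(3) it also proves the homotopical one for $n\geq3$.

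For $n=2$, take $R=\Z$, let $L$ come from a model $X$, and let $\beta=b_*$. The entry of $w_i$ at a coset $A$ is an integral $1$-cycle. It is a sum of closed edge paths in its support, of total length equal to its norm. The cones with apexes $A$ and $\mu A$ over such a path of length $m$ form a sphere of volume at most $2m$ in $B_{s+\kappa}$. By Remark~\ref{rem:maps} and subadditivity, $\Vol(\beta\Sigma_\mu w_i)\le C\|x\|$. Now use \eqref{eq:hurewicz} and \eqref{eq:lower}.

For $n=1$, if every $P\in\calp'$ is finite, the sum is at most linear. Otherwise the homological inequality and Lemma~\ref{lem:integral} show that $\FV^2_{G,\calp;\Z}$ takes the value $\infty$. An integral $1$-cycle of $X$ of norm at most $\ell$ is a sum of at most $\ell$ loops of length at most $\ell$, so it has a filling of norm at most $\ell\,\delta^1_X(\ell)$. Hence $\delta^1_X$ takes the value $\infty$ too. It then dominates every function that vanishes for $\ell<1$, as the sum does.
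\end{proof}

\section{Filling functions and weak quasi-retracts}\label{sec:retract}

Here we prove Theorem~\ref{thmx:upper}. The key step is Lemma~\ref{lem:key}: sending a cycle to the other pair and back changes it by a small boundary and a suspension.

\begin{definition}[Weak quasi-retract]\label{def:retract}
A \emph{map of pairs} $f\colon(G,\calp)\to(H,\calq)$ consists of a coarsely Lipschitz map $f\colon G\to H$ and a function $\dot f\colon G/\calp\to H/\calq$ such that $f(A)\subseteq\caln_\kappa(\dot fA)$ for all $A$, with $\kappa$ fixed. The pair $(G,\calp)$ is a \emph{weak quasi-retract} of $(H,\calq)$ if there are maps of pairs $f\colon(G,\calp)\to(H,\calq)$ and $r\colon(H,\calq)\to(G,\calp)$ such that $rf\colon G\to G$ is at bounded distance from the identity.
\end{definition}

No condition is placed on $\dot r\dot f$. A quasi-isometry of pairs and a quasi-inverse, together with any choices of partners, make each pair a weak quasi-retract of the other.

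Fix $f$ and $r$ as in the definition, and put $p=rf$ and $\dot p=\dot r\dot f$. There is $\kappa$ such that $A\subseteq\caln_\kappa(\dot pA)$ for all $A\in G/\calp$. In particular, \emph{a coset moved by $\dot p$ is redundant}. Fix a subcollection $\cals$ of $\calp$ such that $G/\cals$ contains all the moved cosets. One can always take $\cals=\calp'$. Write $\Lambda=\Lambda^\cals$, $\lk=\lk_{G/\cals}$ and $\Sigma=\Sigma_{\dot p}$. A superscript $H$ marks objects that belong to $(H,\calq)$.

Applied vertex by vertex, $f$ defines a map $B\to B^H$ that takes each simplex to a simplex of the same dimension. It sends each $B_s$ into some $B^H_{s'}$, and it increases neither norms of chains nor areas nor volumes. The same holds for $r$.

\begin{lemma}\label{lem:key}
For all $s$ and $t$ there is $t'$ such that, for every $k\geq1$ and every $k$-cycle $z$ of $B_s$,
\[\Fill_{B_{t'}}(z)\le\Fill_{B^H_t}(f_*z)+2\Fill_{\Lambda(t)}(\lk z)+(k+1)\|z\|.\]
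\end{lemma}
\begin{proof}
The prism operator
\begin{equation}\label{eq:prism}
h[g_0,\dots,g_k]=\sum_{i=0}^k(-1)^i[g_0,\dots,g_i,pg_i,\dots,pg_k],
\end{equation}
taken to be zero on $C_{-1}(E)$, satisfies $\partial h+h\partial=p_*-1$ on the chains of $E$. Extend it to $B$ by $h(A*w)=-\dot pA*hw$. Then
\begin{align*}
(\partial h+h\partial)(A*w)&=(-hw+\dot pA*\partial hw)+(hw+\dot pA*h\partial w)\\
&=\dot pA*p_*w-\dot pA*w.
\end{align*}
So $\partial h+h\partial=p_*-\tau_*$ on the chains of $B$, where $\tau$ is the identity on $G$ and is $\dot p$ on $G/\calp$. Moreover $z-\tau_*z=\Sigma\lk z$ by the choice of $\cals$. For a cycle $z$ we obtain
\[z=r_*f_*z-\partial hz+\Sigma\lk z.\]
If $f_*z=\partial c$ in $B^H_t$ and $\lk z=\partial u$ in $\Lambda(t)$, then
\[z=\partial(r_*c-hz-\Sigma u).\]
This filling has norm at most $\|c\|+(k+1)\|z\|+2\|u\|$. It lies in $B_{t'}$ for some $t'$ that depends only on $s$, $t$, $f$ and $r$, because $p$ is at bounded distance from the identity and $A\subseteq\caln_\kappa(\dot pA)$.
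\end{proof}

\begin{proposition}\label{prop:homological}
If $(H,\calq)$ is of type $\FP_{n+1}(R)$ and every $P\in\cals$ is of type $\FP_n(R)$, then $(G,\calp)$ is of type $\FP_{n+1}(R)$ and
\[\FV^{n+1}_{G,\calp;R}\preceq\FV^{n+1}_{H,\calq;R}+\FV^n_{R[G/\cals]}.\]
\end{proposition}
\begin{proof}
Fix $s$ and $1\le k\le n$. By Lemma~\ref{lem:brown} there is $t$ such that, for every $k$-cycle $z$ of $B_s$, the cycle $f_*z$ bounds in $B^H_t$ and the $(k-1)$-cycle $\lk z$ bounds in $\Lambda(t)$. By Lemma~\ref{lem:key}, $z$ bounds in $B_{t'}$. Since $B_1$ is connected, its $1$-chains map onto $M_{G,\calp}$. So Lemma~\ref{lem:brown} shows that $M_{G,\calp}$ is of type $\FP_n$.

Let $L$ and $L^H$ be resolutions of $M_{G,\calp}$ and $M_{H,\calq}$ that are finitely generated in degrees $0,\dots,n$. Choose $s$ by Lemma~\ref{lem:compare}(2), and $s'$ with $f(B_s)\subseteq B^H_{s'}$. Choose $t$ by Lemma~\ref{lem:compare}(1), for both $B^H_{s'}$ and $\Lambda(s)$, and then $t'$ by Lemma~\ref{lem:key}. Applying these lemmas to $z=\alpha x$, where $x\in Z_{n-1}(L)$, gives
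\begin{equation}\label{eq:upper}
\Fill_L(x)\le C\Fill_{L^H}(\beta^Hf_*\alpha x)+C\,\FV^n_{R[G/\cals]}(C\|x\|)+C\|x\|.
\end{equation}
Since $\|\beta^Hf_*\alpha x\|\le C\|x\|$, the inequality follows.
\end{proof}

The next proposition runs the same argument with loops in place of cycles.

\begin{proposition}\label{prop:loops}
If $(H,\calq)$ is relatively finitely presented and every $P\in\cals$ is finitely generated, then $(G,\calp)$ is relatively finitely presented. Moreover,
\[\delta^1_{G,\calp}\preceq\delta^1_{H,\calq}+\sum_{P\in\cals}\FV^1_P\qquad\text{and}\qquad\Delta^0_{G,\calp}\preceq\Delta^0_{H,\calq}.\]
\end{proposition}
\begin{proof}
Let $Y$ be a model for $(H,\calq)$ with cocompact $2$-skeleton, and fix finite generating sets for the members of $\cals$. Let $\gamma$ be an edge loop of length $\ell$ in $\hat\Gamma$. The parameters $s$, $t$ and $t'$ below are independent of $\gamma$.

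The loop $f\gamma$ lies in some $B^H_s$, and $\gamma'=b^Hf\gamma$ is a loop of length at most $C\ell$ in $\hat\Gamma^H$. Consider the boundaries of the $2$-cells of $Y$, and the loops formed by an edge $e$ of $B^H_s$ and the path $b^He$. They fall into finitely many orbits, and $B^H$ is simply connected, so they have bounded area in some $B^H_t$. Hence $f\gamma$ has area at most $C\Area_Y(\gamma')+C\ell$ in $B^H_t$. Applying $r$, we get the same bound for $p\gamma$ in some $B_{t'}$. We enlarge $t'$ so that it accommodates the triangles used next.

Let $\tau$ be as in the proof of Lemma~\ref{lem:key}. Take the triangles $[g,pg,pg']$ and $[g,g',pg']$ for each edge $[g,g']$ of $\gamma$, and the triangle $[\dot pA,g,pg]$ for each edge $[A,g]$. They form a free homotopy from $p\gamma$ to $\tau\gamma$ with at most $2\ell$ triangles.

The loops $\tau\gamma$ and $\gamma$ differ only where $\gamma$ has consecutive vertices $g,A,g'$ and $A$ is a moved coset, of some $P\in\cals$. Let $m$ be the word length of $g^{-1}g'$ in $P$, and let $g=g_0,\dots,g_m=g'$ be a corresponding path in $A$. The $2m$ triangles $[A,g_{i-1},g_i]$ and $[\dot pA,g_{i-1},g_i]$ fill the loop $g,A,g',\dot pA$. Writing $m(\gamma)$ for the sum of these numbers $m$, we have shown that
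\begin{equation}\label{eq:area}
\Area_{B_{t'}}(\gamma)\le C\Area_Y(\gamma')+C\ell+2m(\gamma)<\infty.
\end{equation}

Choose an equivariant retraction of $B^{(1)}$ onto $\hat\Gamma$ that sends edges to edge paths. It sends the boundaries of the triangles of $B_{t'}$ to finitely many orbits of loops. By \eqref{eq:area} these loops kill $\pi_1(\hat\Gamma)$, so $(G,\calp)$ is relatively finitely presented. They have bounded area in any model $X$, and therefore $\Area_X(\gamma)\le C\Area_{B_{t'}}(\gamma)$.

If all members of $\cals$ are finite, then $m(\gamma)\le C\ell$ and the first inequality follows. Otherwise its right-hand side takes the value $\infty$ and there is nothing to prove. If $\gamma$ lies in $\Gamma$, then $m(\gamma)=0$ and $\gamma'$ lies in $\Gamma^H$. This gives the second inequality.
\end{proof}

\begin{thm}[Theorem~\ref{thmx:upper}]\label{thm:upper}
If $(H,\calq)$ is of type $\F_{n+1}$ and every $P\in\cals$ is of type $\FP_n$, then $(G,\calp)$ is of type $\F_{n+1}$ and
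\[\delta^n_{G,\calp}\preceq\delta^n_{H,\calq}+\sum_{P\in\cals}\FV^n_P.\]
The homological version also holds.
\end{thm}
\begin{proof}
The homological version is Proposition~\ref{prop:homological}. Groups of type $\FP_n$ are finitely generated, so Propositions~\ref{prop:homological} and~\ref{prop:loops} show that $(G,\calp)$ is of type $\F_{n+1}$. With Lemma~\ref{lem:integral}(3), they also give the inequality for $n=1$ and for $n\geq3$.

For $n=2$, use \eqref{eq:upper} with $R=\Z$, with $L$ and $L^H$ coming from models $X$ and $Y$, and with $\alpha=a_*$ and $\beta^H=b^H_*$. The map $b^Hfa\colon X^{(2)}\to Y^{(2)}$ factors through some $B_s$ and $B^H_{s'}$. By Remark~\ref{rem:maps}, each of its three factors multiplies volumes by a bounded amount. Thus $\Vol(\beta^Hf_*\alpha x)\le C\Vol(x)$, and \eqref{eq:hurewicz} finishes the proof.
\end{proof}

\begin{remark}\label{rem:independent}
If $\dot r\dot f$ is the identity, as it is for the quasi-retracts of~\cite{LS26}, we may take $\cals=\emptyset$. We then recover their theorem on finiteness properties, and obtain in addition $\delta^n_{G,\calp}\preceq\delta^n_{H,\calq}$. Taking $f$ and $r$ to be the identity shows that $\delta^n_{G,\calp}$ and $\Delta^0_{G,\calp}$ are, up to equivalence, independent of the model and of the generating set.
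\end{remark}

\section{Partial refinements and quasi-isometries of pairs}

This section proves Theorems~\ref{thmx:refine} and~\ref{thmx:finiteness} and the two corollaries. Call two elements of $G/\calp$ \emph{parallel} if they are at finite Hausdorff distance. By \cite[Lemma~5.14]{HMS23}, the cosets $P$ and $gP_1$ are parallel if and only if the subgroups $P$ and $gP_1g^{-1}$ are commensurable.

\begin{lemma}\label{lem:transfer}
Let $f\colon(G,\calp)\to(H,\calq)$ be a quasi-isometry of pairs, and let $\dot f\colon G/\calp\to H/\calq$ be a choice of partners.
\begin{enumerate}
\item The fibres of $\dot f$ have uniformly bounded size.
\item Let $\cals$ and $\calt$ be subcollections of $\calp$ and $\calq$ with $\dot f(G/\cals)\subseteq H/\calt$. If $R[H/\calt]$ is of type $\FP_n$, then so is $R[G/\cals]$, and $\FV^n_{R[G/\cals]}\preceq\FV^n_{R[H/\calt]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
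Let $r$ be a quasi-inverse of $f$. Then $\Hdist(r(\dot fA),A)$ is bounded independently of $A$. So the cosets in one fibre all meet a ball of fixed radius, and there are at most $N$ of them for some fixed $N$. This proves (1).

For (2), let $k\geq0$. By (1), a $k$-cycle of $\Lambda^\cals(s)$ is a sum of $N$ cycles with disjoint sets of indexing cosets, on each of which $\dot f$ is injective. Let $w=(w_A)$ be one of these. Placing $f_*w_A$ at the index $\dot fA$ gives a cycle $w'$ of $\Lambda^\calt(s')$, where $s'$ depends only on $s$, and $\|w'\|\le\|w\|$. Suppose that $w'=\partial u$ in $\Lambda^\calt(t)$. With $h$ as in \eqref{eq:prism} for $p=rf$, we have
\[w_A=\partial\bigl(r_*u_{\dot fA}-hw_A\bigr)\]
for each $A$ with $w_A\neq0$. These chains form an element of $\Lambda^\cals(t')$, where $t'$ depends only on $s$ and $t$, of norm at most $\|u\|+(k+1)\|w\|$. Lemma~\ref{lem:brown} now gives the finiteness property, and Lemma~\ref{lem:compare} gives the inequality.
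\end{proof}

\begin{lemma}\label{lem:flat}
The identity is a quasi-isometry of pairs $(H,\calq)\to(H,\calq^\flat)$. Every parallel class in $H/\calq^\flat$ is either a single coset or infinite.
\end{lemma}
\begin{proof}
Let $Q\in\calq$ have finite index in $\Comm_H(Q)=h_QKh_Q^{-1}$, where $K$ is the representative retained in $\calq^\flat$. Then $\Hdist(hQ,hh_QK)$ is finite and independent of $h\in H$, and every coset of $K$ has the form $hh_QK$. The other members are unchanged. This proves the first claim.

If $Q\in\calq^\flat$ has infinite index in its commensurator, then infinitely many cosets $hQ$ are parallel to $Q$. Let $K\in\calq^\flat$ be one of the retained commensurators. Commensurable subgroups have the same commensurator, so $\Comm_H(K)=K$. Suppose that $hQ$ is parallel to $K$, with $Q\in\calq^\flat$. Then $hQh^{-1}$ has commensurator $K$ and has finite index in it. So $Q$ is also a retained commensurator, and $hQh^{-1}=K$. Only one subgroup was retained from each conjugacy class, so $Q$ and $K$ are the same member of $\calq^\flat$, and $h\in\Comm_H(K)=K$. Thus $K$ is alone in its class.
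\end{proof}

\begin{thm}[Theorem~\ref{thmx:refine}]\label{thm:refine}
If $(G,\calp)$ and $(H,\calq)$ are quasi-isometric, then so are $(G,\calp)$ and $(H,\calq^\flat)$. If moreover $R[G/\calp']$ is of type $\FP_n$, then so is $R[H/(\calq^\flat)']$, and $\FV^n_{R[H/(\calq^\flat)']}\preceq\FV^n_{R[G/\calp']}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:flat} there is a quasi-isometry of pairs $f\colon(H,\calq^\flat)\to(G,\calp)$. By Lemma~\ref{lem:transfer}(2) it is enough to show that a choice of partners $\dot f$ sends redundant cosets to redundant cosets. Note that $\dot f$ preserves and reflects the relation of lying in a finite neighbourhood.

Let $A$ lie in a finite neighbourhood of $A'\ne A$. If $A$ and $A'$ are not parallel, then $\dot fA$ and $\dot fA'$ are not parallel. Hence they are distinct, and $\dot fA$ is redundant. If $A$ and $A'$ are parallel, then their class is infinite by Lemma~\ref{lem:flat}. By Lemma~\ref{lem:transfer}(1) the class of $\dot fA$ is infinite, and again $\dot fA$ is redundant.
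\end{proof}

For $R=\Z$, Lemma~\ref{lem:integral}(3) turns this into the form stated in the introduction.

\begin{thm}[Theorem~\ref{thmx:finiteness}]\label{thm:finiteness}
Let $(H,\calq)$ be of type $\F_{n+1}$. Every pair quasi-isometric to $(H,\calq)$ is of type $\F_{n+1}$ if and only if $H$ is of type $\FP_n$. The homological version also holds.
\end{thm}
\begin{proof}
Take $R=\Z$ in the homotopical case. In the exact sequence
\[0\to M_{H,\calq}\to RH\oplus R[H/\calq]\to R\to0\]
the first term is of type $\FP_n$. Hence the second term is of type $\FP_n$ if and only if the third is~\cite[Proposition~1.4]{Bie81}. That is, $H$ is of type $\FP_n(R)$ if and only if every $Q\in\calq$ is.

Suppose that this holds, and let $(G,\calp)$ be quasi-isometric to $(H,\calq)$. By Lemma~\ref{lem:transfer}(2), every $P\in\calp$ is of type $\FP_n(R)$, so Theorem~\ref{thm:upper} applies.

Conversely, consider $H\times\Z/2$ with the subgroups $Q\times\{0\}$ for $Q\in\calq$. The projection to $H$ is a quasi-isometry of pairs, and each of these subgroups is redundant. If this pair has the finiteness property in question, then every $Q\in\calq$ is of type $\FP_n(R)$ by Theorem~\ref{thm:lower}.
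\end{proof}

\begin{proof}[Proof of Corollary~\ref{corx:presentation}]
The group $H$ is finitely generated, so it is of type $\FP_1$. By Theorem~\ref{thm:finiteness}, the pair $(G,\calp)$ is relatively finitely presented. By Theorem~\ref{thm:lower}, the members of $\calp'$ and $\calq'$ are finitely generated. Now apply Proposition~\ref{prop:loops} in both directions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corx:BKV}]
A quasi-isometry $G\to H$ is a quasi-isometry of pairs $(G,\{G\})\to(H,\{H\})$, and $R[G/G]$ is the trivial module. Apply Lemma~\ref{lem:transfer}(2) in both directions. For $n\geq2$ this is also the homological version of Theorem~\ref{thmx:main} with empty collections.
\end{proof}

\begin{remark}\label{rem:recover}
We deduce the main theorem of~\cite{HMS23}. As in the proof given there, one may discard the finite subgroups. Suppose that $\Delta_{H,\calq}$ is well-defined. By Theorem~\ref{thmx:lower} and Lemma~\ref{lem:integral}(2), no member of $\calq$ is redundant. So each member equals its commensurator, no two are conjugate, and we may take $\calq^\flat=\calq$. Theorem~\ref{thmx:main}(1) gives $\Delta_{G,\calp^\flat}\asymp\Delta_{H,\calq}$. By Theorem~\ref{thmx:lower} again, no member of $\calp^\flat$ is redundant. Thus every $P\in\calp$ has finite index in its commensurator, and $\calp^\flat$ is a refinement $\calp^*$.
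\end{remark}

\section{Examples and non-examples}

The first example shows that the condition and the correction term in Theorem~\ref{thmx:main}(2) are both needed.

\begin{example}\label{ex:free}
Let $K$ be an infinite group with finite generating set $S_K$, and put
\[H=K*\Z,\qquad G=H\times\Z/2,\qquad\calp=\calq=\{K\}.\]
The projection $(G,\calp)\to(H,\calq)$ is a quasi-isometry of pairs. The subgroup $K$ is redundant in $G$. It is malnormal in $H$, so $\calq^\flat=\calq$.

Generate $H$ by $S_K$ and a generator of $\Z$. Attach to $\hat\Gamma^H$ the triangles $[hK,h,hx]$ for $h\in H$ and $x\in S_K$. The result collapses onto a Bass--Serre tree, so it is a cocompact $2$-dimensional model. Hence $(H,\calq)$ is of type $\F_{n+1}$ for all $n$, and all its Dehn functions are at most linear. By Theorem~\ref{thmx:main}, the pair $(G,\calp)$ is of type $\F_{n+1}$, or $\FP_{n+1}(\Z)$, exactly when $K$ is of type $\FP_n$, and then
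\[\delta^n_{G,\calp}\asymp\FV^n_K.\]
\begin{enumerate}
\item For $K=\Z\wr\Z$, which is not of type $\FP_2$, the pair $(G,\calp)$ is not of type $\FP_3(\Z)$. So for $m\geq3$, neither $\F_m$ nor $\FP_m(\Z)$ is invariant under quasi-isometry of pairs.
\item For $K=\Z^n$ with $n\geq2$, we get $\delta^n_{G,\calp}\asymp\ell^{n/(n-1)}$. So $\delta^n$ is not invariant without partial refinement, even though it takes only finite values.
\item There are finitely presented groups $K$ whose Dehn function is not equivalent to $\FV^2_K$~\cite{ABDY13}. So the correction term for the homotopical function $\delta^2$ cannot be replaced by the Dehn functions of the redundant subgroups.
\end{enumerate}
\end{example}

In the second example the collection is far from malnormal and the relative Dehn function is not well-defined, yet the higher functions are nontrivial invariants.

\begin{example}
Let $H=\Z^m\times\Z$ and $\calq=\{Q\}$ with $Q=\Z^m$, and let $2\le n\le m$. The subgroup $Q$ is redundant and $\calq^\flat=\calq$. By Theorem~\ref{thmx:lower}, the function $\Delta_{H,\calq}$ is not well-defined. The augmentation ideal of $\Z[H/Q]\cong\Z[t^{\pm1}]$ is isomorphic to $\Z[H/Q]$, so $M_{H,\calq}\cong\Z H\oplus\Z[H/Q]$. Therefore
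\[\FV^n_Q\preceq\delta^n_{H,\calq}\preceq\FV^{n+1}_{H,\calq;\Z}\asymp\FV^n_Q\asymp\ell^{n/(n-1)}.\]
Let $(G,\calp)$ be any pair quasi-isometric to $(H,\calq)$. By Lemma~\ref{lem:transfer}(2), every $P\in\calp$ is of type $\FP_n$, and $\sum_{P\in\calp'}\FV^n_P\preceq\FV^n_Q$. Theorem~\ref{thmx:main}(2) then gives $\delta^n_{G,\calp}\asymp\ell^{n/(n-1)}$.
\end{example}

\end{document}
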